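\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\begin{document}
\title[Ergodic chaotic Boltzmann machines]{Ergodic chaotic Boltzmann machines\\ with any number of elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic Boltzmann machine is a deterministic pseudo-billiard designed to sample a distribution on $\{0,1\}^N$. Suzuki proved that it does so for $N=2$, under an irrationality condition. For every $N\ge3$ and every positive distribution, we give explicit speed constants for which the machine is ergodic and has a positive Lyapunov exponent. Almost every orbit therefore samples the distribution exactly. No noise, input or extra element is used, and on a network of bounded degree each speed depends on boundedly many elements. We also show that generic constants are not enough: for $N=3$, sampling fails on an open set of parameters.
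\end{abstract}

\maketitle

\section{Introduction}

Chaotic Boltzmann machines \cite{SIHA} replace the random updates of a Boltzmann machine by the motion of a pseudo-billiard in a cube. In simulations they reproduce the statistics of the Ising and Potts models \cite{SuzukiMC}. Suzuki \cite{Suzuki2} proved that a machine with two elements samples its target distribution if a certain rotation number is irrational. The motion in that case is quasi-periodic, and the argument does not reach machines that are actually chaotic.

Much less is known for $N\ge3$ elements. There is a natural invariant measure with the correct marginal, as recorded by Montes \cite{Montes}, who also exhibits regular families and islands for $N=3$. Invariance, however, says nothing about the time averages of a single orbit. Other deterministic samplers do not settle the question: herded Gibbs sampling is shown in \cite{Herded} to converge for independent and fully connected models, and the chains of \cite{ME} are fed by an external stream. To our knowledge, no Boltzmann machine of this type has been proved to be both chaotic and a correct sampler.

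Here we construct such a machine for every $N\ge3$ and every positive target distribution. It has exactly $N$ elements and obeys the equations of \cite{Suzuki2}. We only choose the positive constants that those equations leave free. Six of the elements produce chaos, and they modulate the speeds of the others by an arbitrarily small amount, apart from a common time change. We also prove that, for three elements, no irrationality condition can take the place of such a choice.

The proof is self-contained, but it borrows several ideas. The chaos comes from alternating piecewise linear shears, whose hyperbolicity and mixing were studied in \cite{MSW,ELM}. We use Hopf's argument with stable and unstable holonomies, as in Brin's work on group extensions \cite{Brin}, and we prescribe itineraries as in the anti-integrable limit \cite{AA}. The modulation uses the facilitation rule of Fredrickson and Andersen \cite{FA}. The main difficulty is that the holonomies are infinite compositions of nonsmooth maps. We overcome it with a gate that makes all but one of the factors cancel along special orbits.

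\section{Chaotic Boltzmann Machines with $N$ Elements}

Let $P$ be a strictly positive distribution on $\{0,1\}^N$. Element $i$ has a state $s_i\in\{0,1\}$ and an internal state $x_i\in[0,1]$, and $s_{-i}$ denotes the states of the other elements. Given constants $C_i(s_{-i})>0$, the machine is
\begin{equation}\label{eq:cbm}
\frac{dx_i}{dt}=(1-2s_i)\,v_i(s),\qquad v_i(s)=\frac{C_i(s_{-i})}{P[s_i\mid s_{-i}]},
\end{equation}
where $s_i$ is set to $1$ when $x_i=1$ and to $0$ when $x_i=0$. Positive speeds $v_i$ have this form if and only if
\begin{equation}\label{eq:flux}
P[s]\,v_i(s)\ \text{ does not depend on } s_i .
\end{equation}
Put $\theta_i=x_i$ if $s_i=0$ and $\theta_i=2-x_i$ if $s_i=1$, and regard this phase as a point of $\T=\R/2\Z$. Then
\[
\frac{d\theta_i}{dt}=v_i(s),\qquad s_i=\lfloor\theta_i\rfloor \bmod 2 .
\]
We call $s+[0,1)^N$ the cell $s$, and write $\mu_P$ for the probability measure with density $P[s]$ on that cell. An orbit \emph{samples} $P$ if
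\[
\lim_{T\to\infty}\frac1T\int_0^T \mathbf 1\{s(t)=s'\}\,dt=P[s']\qquad\text{for all } s'\in\{0,1\}^N .
\]

There is a degenerate way to achieve this. The speeds $v_i=\nu_i/P[s]$, with rationally independent $\nu_i>0$, give a time change of a linear flow, and every orbit samples $P$. That machine is not chaotic and merely enumerates the $2^N$ configurations, entering them all equally often. Each of its speeds depends on the total energy, and typically varies by a factor exponential in $N$. The following construction has none of these defects.

Let $N\ge7$ and $n=N-6$. Write $r=(r_1,\dots,r_n)=(s_7,\dots,s_N)$, and put
\[
Q[r]=P[r\mid s_1=\dots=s_6=0],\qquad \rho(s)=\frac{P[s]}{P[0,\dots,0,r]} .
\]
Let $V_j(r)$ be the speeds of \emph{any} chaotic Boltzmann machine for $Q$, for example $V_j=1/Q[r_j\mid r_{-j}]$. Denote their extreme values by $V_{\min}$ and $V_{\max}$. Fix
\begin{gather*}
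\alpha\ge2000,\qquad 60<\nu_4<100,\qquad 5<\nu_5,\nu_6<6,\qquad 0<\beta\le1,\\
0<\varepsilon\le\bigl(4nV_{\max}\log(1+4V_{\max}/V_{\min})\bigr)^{-1},
\end{gather*}
with $1,\nu_4,\nu_5,\nu_6$ rationally independent. One may take $(\nu_4,\nu_5,\nu_6)=(50\sqrt2,3\sqrt3,2\sqrt7)$.

Set $r_0=r_{n+1}=0$. For $a\in\{0,1,2,3\}$ define
\[
V_j^a=\varepsilon(1+\beta g_j^a)V_j,\qquad
g_j^a(r)=\begin{cases}\max(r_{j-1},r_{j+1})&\text{if } a\ne0,\ j\equiv a \bmod 3,\\ 0&\text{otherwise.}\end{cases}
\]
Our machine has the speeds $v_i=w_i/\rho$, where
\begin{equation}\label{eq:w}
\begin{gathered}
w_1=1+\alpha s_2(1-s_3),\qquad w_2=1+\alpha s_1s_3,\\
w_3=1,\qquad w_i=\nu_i\quad(i=4,5,6),\\
w_{6+j}=\bigl(1+\beta s_2(1-s_3)s_4\bigr)\,V_j^{\,s_5+2s_6}(r)\qquad(1\le j\le n).
\end{gathered}
\end{equation}
Elements 1 and 2 shear each other, element 3 is a clock, element 4 is the gate, and elements 5 and 6 select one of four vector fields. Since $P[s]v_i(s)$ is a constant multiple of $Q[r]w_i(s)$, condition \eqref{eq:flux} holds. So this is the machine \eqref{eq:cbm} with $C_i=v_i(s)P[s_i\mid s_{-i}]$. For $3\le N\le6$ we put $n=0$ and $\rho(s)=P[s]/P[0,\dots,0]$, and keep only $w_1,\dots,w_N$.

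Our main result is the following.

\begin{prop}\label{prop:main}
For every $N\ge3$ and every strictly positive $P$, the machine defined by \eqref{eq:w} is ergodic with respect to $\mu_P$ and has a positive Lyapunov exponent. In particular, the orbit of Lebesgue almost every initial state samples $P$.
\end{prop}

For a Boltzmann distribution, $\rho$ involves only the terms of the energy that contain one of the first six elements. Take $V_j=1/Q[r_j\mid r_{-j}]$. Then $v_i$ depends only on elements $1,\dots,6$ and $i$, their neighbors in the network, and elements $i\pm1$. If all $P[s_i\mid s_{-i}]\ge\omega$, then $\omega^6\le\rho\le\omega^{-6}$, and we may take $\alpha=2000$ and $\varepsilon=\omega/(4n\log(1+4/\omega))$. For fixed $\omega$, the ratio of the largest speed to the smallest is then $O(N)$.

One may also start from an arbitrary machine for $Q$ and let $P$ be the product of $Q$ and six fair bits, so that $\rho=1$. Thus every chaotic Boltzmann machine becomes ergodic when six elements are attached to it and its speeds are multiplied by factors arbitrarily close to $1$, in a suitable unit of time.

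The second result shows that the constants do have to be chosen with care.

\begin{prop}\label{prop:fail}
\textup{(a)} Let $N=3$, and let $P_0$ give probability $1/5$ to each of $000$ and $111$, and $1/10$ to each other configuration. For all $P$ near $P_0$ and all constants $C_i(s_{-i})$ near $1$, there is a nonempty open set of initial states whose orbits never visit $000$ or $111$.

\textup{(b)} Let $N\ge4$ and $C_i\equiv1$, and let $P$ be invariant under permutations of the elements. Then every orbit visits at most $N(N-1)+2<2^N$ configurations.
\end{prop}

Here $P_0$ is the Boltzmann distribution with all weights $\log2$ and all biases $-\log 2$, at unit temperature. Islands in the symmetric family containing $P_0$ are displayed in \cite{Montes}. The point of (a) is that the failure survives every small change of parameters. A failure attributed to symmetry, as in (b), was observed numerically on small lattices in \cite{SuzukiMC}.

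\section{Proof of Proposition \ref{prop:main}: Chaotic Dynamics}

We write $y=(\theta_7,\dots,\theta_N)\in\T^n$ and use the maximum norm. Since all speeds are positive, solutions can be continued from cell to cell in both directions of time, even through edges and corners.

\subsection{Dependence on initial states and speeds}

\begin{lem}\label{lem:lip}
Let $y(t),y'(t)\in\R^n$ solve $\dot y=U(t,r(y))$ and $\dot y'=U'(t,r(y'))$. Assume that $U,U'$ are piecewise constant in $t$, have all components in $[v_-,v_+]\subset(0,\infty)$, and coincide outside a set of times of measure $\eta$. Put $\kappa=v_+/v_-$ and $d(t)=\|y(t)-y'(t)\|$. If $d(0)\le1$, then
\[
d(t)\le(1+\kappa)^{n(2+v_+|t|)}\bigl(d(0)+v_+\eta\bigr).
\]
\end{lem}

\begin{proof}
We treat $t\ge0$, the other case being symmetric. For each coordinate $j$ and integer $k$, the times at which exactly one of $y_j,y_j'$ is at least $k$ form an interval. Call it an episode if it is nonempty. An episode starting at $t_e$ lasts at most $d(t_e)/v_-$. The two velocities agree outside the episodes and the exceptional times, and they never differ by more than $v_+$. Hence
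\[
d(t)\le d(0)+v_+\eta+\kappa\sum_{t_e<t}d(t_e).
\]
At most $n(2+v_+t)$ episodes start before time $t$. Induction over them, in order of starting time, gives the bound.
\end{proof}

Every machine therefore defines a flow of Lipschitz homeomorphisms, and the orbits that ever cross two faces at once form a null set. Along any other orbit, a switch of element $i$ from $s$ to $s'$ multiplies volumes by $v_i(s')/v_i(s)=P[s]/P[s']$. Thus $\mu_P$ is invariant (cf.\ \cite{Montes}).

\subsection{Four flows with no common invariant set}

Let $\Phi_a^t$ be the flow of $\dot y=V^a(r)$ on $\T^n$. It is a machine for $Q$, so it preserves $\mu_Q$.

\begin{lem}\label{lem:four}
An indicator function $E\in L^2(\mu_Q)$ that is invariant under the four flows $\Phi_0,\dots,\Phi_3$ is constant.
\end{lem}

\begin{proof}
For $n=1$ the flow $\Phi_0$ has a single orbit, so let $n\ge2$. Put $\pi_j=Q[r]V_j(r)$, which is positive and independent of $r_j$. For smooth $\varphi$, the integral $\int E\cdot(\varphi\circ\Phi_a^t)\,d\mu_Q$ is independent of $t$. Differentiate it at $t=0$ and subtract the result for $a=0$. This gives
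\begin{equation}\label{eq:weak}
\sum_j\int E\,g_j^a\,\pi_j\,\partial_j\varphi\,dy=0\qquad(a=1,2,3).
\end{equation}

Write $E_r(z)=E(r+z)$ for $z\in(0,1)^n$. Suppose that $r,r'$ differ only in entry $j$, and that on both cells $g^a_j=1$ and $g_i^a=0$ for $i\ne j$. Then \eqref{eq:weak} says that $\partial_jE=0$ in the interior of the union of the two cells. So $E_r=E_{r'}$, and this function is independent of $z_j$. Let $e_k$ be the $k$th unit vector. The observation applies to the pair $(e_k,\,e_k+e_{k+1})$ with $j=k+1$, and to $(e_k+e_{k+1},\,e_{k+1})$ with $j=k$. Hence $E_{e_1}=\dots=E_{e_n}$ is independent of every coordinate. Replacing $E$ by $1-E$ if necessary, we may assume that $E=0$ on the cell $e_1$.

We show by induction on $k$ that $E=0$ on all cells $r\ne0$ with $r_{k+1}=\dots=r_n=0$. The case $k=1$ is done. For $k\ge2$, take $a\equiv k \bmod 3$ and $\varphi=\zeta(y_k)\chi$, with $\zeta$ an arbitrary smooth function. Here $\chi$ is a product of smooth nonnegative functions of $y_{k-1},y_{k+1},\dots,y_n$. The first factor is positive exactly on $(1,2)$, and the others exactly on $(0,1)$.

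In \eqref{eq:weak} only the term $j=k$ survives. Indeed, $\partial_j\varphi=0$ for $j\le k-3$, while for $j\ge k+3$ we have $g_j^a=0$ wherever $\partial_j\varphi\ne0$. Also $g_k^a=1$ where $\chi>0$. It follows that the integral of $E\pi_k\chi$ over all coordinates except $y_k$ is independent of $y_k$. This integral vanishes for $y_k\in(0,1)$ by the induction hypothesis, so it vanishes for $y_k\in(1,2)$. As $E\ge0$, we get $E=0$ on the cells with $r_{k-1}=r_k=1$ and $r_{k+1}=\dots=r_n=0$. The same argument with $k-1$ and $k$ interchanged extends this to $r_{k-1}=0$, $r_k=1$, and completes the induction.

Thus $E=0$ outside the cell $0$. Every orbit of $\Phi_0$ leaves that cell, so $E=0$ there too.
\end{proof}

\subsection{The Poincar\'e map}

The flow $d\theta/d\tau=w$ has the same orbits as our machine. We use the time $\tau$ from now on, and observe the flow at the times $m\in\Z$ at which $\theta_3$ is an integer. The vector $\psi=(\theta_3,\dots,\theta_6)\in\{0,1\}\times\T^3$ then evolves by the ergodic rotation
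\[
R\psi=\psi+(1,\nu_4,\nu_5,\nu_6).
\]
If $N<6$, the missing coordinates are omitted.

During a step that starts at $\theta_3=0$, the phase $\theta_2$ has speed $1$ and $\theta_1$ has speed $1+\alpha s_2$. We call $\theta_2$ the slow phase of this step. In the next step the roles are exchanged. Let $u_m$ be the value at time $m$ of the slow phase of step $[m,m+1]$. The other phase then equals $u_{m-1}+1$. The slow element spends the time $\dist(u_m,2\Z)$ in state $1$ during the step. Hence, modulo $2$,
\begin{equation}\label{eq:u}
u_{m+1}=u_{m-1}+\alpha\dist(u_m,2\Z).
\end{equation}
With $b=(u_{-1},u_0)$ and $fb=(u_0,u_1)$, the Poincar\'e map is the skew product
\[
S(b,\psi,y)=(fb,\ R\psi,\ G_{u_0,\psi}\,y).
\]
The map $f$ preserves area. Each $G_{u,\psi}$ is a composition of maps $\Phi_a^t$, so it preserves $\mu_Q$. Ergodicity of the machine is equivalent to that of $S$.

If $\theta_3=1$, then $G_{u,\psi}$ does not depend on $u$. If $\theta_3=0$, replacing $u$ by $u'$ changes $s_2$ for a time at most $|u-u'|$. The speeds of $y$ lie between $v_-=\varepsilon V_{\min}$ and $v_+=4\varepsilon V_{\max}$, and $(1+\kappa)^{nv_+}\le e$ by the choice of $\varepsilon$. Write $G^m_{b,\psi}$ for the action of $S^m$ on $y$, where $m\in\Z$. Lemma \ref{lem:lip} provides a constant $L$ with
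\begin{equation}\label{eq:G}
\Lip\bigl((G^m_{b,\psi})^{\pm1}\bigr)\le Le^{|m|},\qquad
\sup_y\dist\bigl(G_{u,\psi}^{\pm1}y,\,G_{u',\psi}^{\pm1}y\bigr)\le L|u-u'| .
\end{equation}

\subsection{Stable and unstable segments}

We regard \eqref{eq:u} as a recurrence in $\R$, and put $\lambda=\alpha-1$. If $u_m$ does not cross an integer along a family of orbits, the increments $\delta$ of the sequence $u$ satisfy $\delta_{m+1}=\delta_{m-1}\pm\alpha\delta_m$. Therefore
\begin{equation}\label{eq:cone}
|\delta_{m-1}|\le|\delta_m|\quad\Longrightarrow\quad|\delta_{m+1}|\ge\lambda|\delta_m| .
\end{equation}
So $\|Df^m\|\ge\lambda^m$ almost everywhere. The return times of the machine are bounded, and the assertion on the Lyapunov exponent follows.

A nondegenerate segment in the $b$-plane is \emph{stable} if each $u_m$, $m\ge0$, stays along it in a closed interval between two consecutive integers. Its increments satisfy
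\begin{equation}\label{eq:contract}
0<|\delta_m|\le|\delta_{m-1}|/\lambda\qquad(m\ge0).
\end{equation}
Indeed, if the upper bound failed, then $|\delta_{m+1}|>|\delta_m|$, and the increments would be unbounded by \eqref{eq:cone}. If $\delta_m=0$, the upper bound gives $\delta_{m+1}=0$, and then all increments vanish.

A stable segment is \emph{long} if it is a graph over $u_{-1}\in[-2,3]$. A point $b$ lies on a long stable segment whenever
\begin{equation}\label{eq:long}
u_{-1}\in[0,2],\qquad \dist(u_m,\Z)>4\lambda^{-m-1}\quad(m\ge0).
\end{equation}
To see this, solve the linearized recurrence backward from $(\delta_M,\delta_{M+1})=(1,0)$, normalize by $\delta_{-1}=1$, and let $M\to\infty$ along a subsequence. The limit satisfies $|\delta_m|\le\lambda^{-m-1}$. So $u_m+h\delta_m$ solves \eqref{eq:u} and crosses no integer for $|h|\le4$ and $m\ge0$.

Distinct long stable segments have no common interior point. Otherwise one linear recurrence with determinant $-1$ would have two independent decaying solutions.

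Let $A^s$ be the closed set of $p\in[\frac14,\frac34]$ such that $(\frac12,p)$ lies on a long stable segment. Denote this segment by $W^s_p$, and let it be the graph of $\sigma_p$. For $p\ne p'$, the affine function $\sigma_p-\sigma_{p'}$ has no zero in $(-2,3)$. Hence
\begin{equation}\label{eq:bilip}
\tfrac25|p-p'|\le|\sigma_p(x)-\sigma_{p'}(x)|\le\tfrac85|p-p'|\qquad(-1\le x\le2).
\end{equation}

The substitution $u_m\leftrightarrow u_{-1-m}$ only changes the sign of $\alpha$ in \eqref{eq:u}, which affects none of our arguments. In this way we obtain long \emph{unstable} segments $W^u_q$ through $(q,\frac12)$, for $q$ in a closed set $A^u\subset[\frac14,\frac34]$. The segments $W_q^u$ and $W_p^s$ meet in a single point $[q,p]\in[0,1]^2$. By \eqref{eq:contract} and \eqref{eq:bilip}, the map $(q,p)\mapsto[q,p]$ is bi-Lipschitz on $A^u\times A^s$. In particular, it and its inverse preserve null sets.

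\begin{lem}\label{lem:growth}
Let $I$ be a segment with $|\delta_{-1}|\le|\delta_0|$. Measure its subsets by the coordinate $u_0$, and assume $0<|I|\le1$.

\textup{(a)} If $|I|\ge1/300$, the points of $I$ with $\dist(u_k,\Z)>\lambda^{-k}$ for all $k\ge1$ have positive measure.

\textup{(b)} For all large $k$, the points $b\in I$ for which $f^kb$, reduced to $[0,2)^2$, lies on some $W^s_p$ have measure at least $|I|/7$.
\end{lem}

\begin{proof}
Cut $I$ wherever one of $u_0,\dots,u_{k-1}$ is an integer. On each piece $J$, the function $u_k$ is affine with slope $\pm D_J$, where $D_J>0$. Put $Z_k=\sum_J1/D_J$, so that $Z_0=1$. At the next stage, $J$ is cut into at most $D_J|J|+2$ pieces, whose slopes are at least $\lambda D_J$ in absolute value. Thus
\[
Z_{k+1}\le(|I|+2Z_k)/\lambda .
\]
It follows that $Z_k\le1$ for all $k$, and $Z_k\le|I|/100$ for large $k$. Counting integers on each piece gives, for $0<h\le\frac12$,
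\begin{align*}
\bigl|\{\dist(u_k,\Z)\le h\}\bigr|&\le2h\,(|I|+2Z_k),\\
\bigl|\{u_k\in[\tfrac13,\tfrac23]+2\Z\}\bigr|&\ge|I|/6-Z_k/3 .
\end{align*}
Part (a) follows because $\sum_{k\ge1}6\lambda^{-k}<1/300$.

For (b), remove from the second set the points with $\dist(u_{k+i},\Z)\le\lambda^{-i}$ for some $i\ge1$. For large $k$ they have measure at most $3|I|/(\lambda-1)$, so more than $|I|/7$ remains. At the remaining points, the reduced $f^kb$ satisfies \eqref{eq:long}. By \eqref{eq:contract}, its long stable segment has height in $[\frac14,\frac34]$ above $\frac12$.
\end{proof}

Let $A^s_*$ and $A^u_*$ be the supports of Lebesgue measure restricted to $A^s$ and $A^u$. The next lemma shows in particular that they are nonempty.

\begin{lem}\label{lem:itin}
Let $I_m\subset[\frac14,\frac34]$, $m\in\Z$, be closed intervals of length $1/100$. There is $p\in A^s_*$ such that $u_m\in I_m+2\Z$ everywhere on $W_p^s$ for all $m\ge0$. There is $q\in A_*^u$ such that the same holds on $W^u_q$ for all $m\le-1$.
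\end{lem}

\begin{proof}
Let $I_m'$ be the middle third of $I_m$, and fix $M$. Since $\lambda/300>3$, repeated use of \eqref{eq:cone} gives a subsegment of $\{\frac12\}\times I_0'$ on which $u_m\in I'_m+2\Z$ for $0\le m\le M$, and on which $u_M$ covers a whole translate of $I_M'$. Apply Lemma \ref{lem:growth}(a) to its image under $f^M$. We find a positive-measure set of points $(\frac12,p)$ of the subsegment that satisfy \eqref{eq:long}. One of them has $p=p_M\in A^s_*$.

Along $W^s_{p_M}$, each $u_m$ with $m\ge0$ differs from its value at $(\frac12,p_M)$ by at most $5/(2\lambda)<1/300$. So the required inclusions hold for $0\le m\le M$. Any limit point of $(p_M)$ satisfies all of them. The unstable case is symmetric.
\end{proof}

\subsection{Holonomies}

Fix $\psi$ and omit it from the notation. For $b,b'$ on the same $W_p^s$, put $H_m=(G^m_{b'})^{-1}G^m_b$. By \eqref{eq:G} and \eqref{eq:contract},
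\[
\sup_y\dist(H_{m+1}y,H_my)\le L^2e^{m+1}|u_m-u_m'|\le5L^2(e/\lambda)^{m+1}.
\]
So $H_m$ converges uniformly to a map $H^s_{b,b'}$, which preserves $\mu_Q$ and depends continuously on $(b,b')$. For $b,b'$ on the same $W^u_q$, we define $H^u_{b,b'}$ likewise, letting $m\to-\infty$. We shall use that $(E,H)\mapsto E\circ H$ is continuous for $E\in L^2(\mu_Q)$ and continuous measure-preserving $H$, with the uniform topology on $H$. This follows by approximating $E$ with continuous functions.

Let $F$ be the indicator function of an $S$-invariant set, and write $F_{b,\psi}=F(b,\psi,\cdot)\in L^2(\mu_Q)$. We must prove that $F$ is constant. By Lusin's theorem, $(b,\psi)\mapsto F_{b,\psi}$ is continuous on each of an increasing sequence of compact sets $K_i$ whose measures tend to $1$. Using Birkhoff's theorem, we choose an $(f\times R)$-invariant set $\Omega$ of full measure with two properties. First, on $\Omega$ we have $F_{b,\psi}=F_{f^mb,R^m\psi}\circ G^m_{b,\psi}$ for all $m$. Second, for each point of $\Omega$, the forward and backward frequencies of visits to $K_i$ tend to $1$ as $i\to\infty$. Put $\Omega_\psi=\{b:(b,\psi)\in\Omega\}$.

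If $b,b'\in\Omega_\psi$ lie on the same $W^s_p$, then
\[
\|F_{b,\psi}-F_{b',\psi}\circ H_m\|_2=\|F_{f^mb,R^m\psi}-F_{f^mb',R^m\psi}\|_2 .
\]
The two orbits approach each other, and they visit some $K_i$ simultaneously infinitely often. So the right side tends to $0$ along a subsequence, and
\begin{equation}\label{eq:hopf}
F_{b,\psi}=F_{b',\psi}\circ H^s_{b,b'} .
\end{equation}
The same holds with $H^u$ on unstable segments.

We need these identities along exceptional orbits, so we extend them by continuity. For almost every $\psi$, the set $\Omega_\psi$ has full measure. Then $[q,p]\in\Omega_\psi$ for almost every $(q,p)\in A^u\times A^s$. By Fubini's theorem we can choose $\bar q,\bar p$ such that $[\bar q,\bar p]\in\Omega_\psi$ and $[q,\bar p]\in\Omega_\psi$ for almost every $q\in A^u$. The function
\[
\hat F(q,p)=F_{[\bar q,\bar p],\psi}\circ H^s_{[q,\bar p],[\bar q,\bar p]}\circ H^u_{[q,p],[q,\bar p]}
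\]
is continuous in $(q,p)$, its values are indicator functions, and it equals $F_{[q,p],\psi}$ for almost every $(q,p)$. The identities
\begin{equation}\label{eq:ext}
\hat F(q,p)=\hat F(q',p)\circ H^s_{[q,p],[q',p]}=\hat F(q,p')\circ H^u_{[q,p],[q,p']}
\end{equation}
hold almost everywhere by \eqref{eq:hopf}. By continuity they hold for \emph{all} $q,q'\in A_*^u$ and $p,p'\in A_*^s$.

\subsection{The role of the gate}

\begin{lem}\label{lem:gate}
There is a set $\Psi$ of positive measure with the following property. For each $\psi\in\Psi$ there is $c(\psi)\in\{0,1\}$ such that, for almost every $p\in A^s$, we have $F_{b,\psi}\equiv c(\psi)$ for all $b\in W^s_p\cap\Omega_\psi$.
\end{lem}

\begin{proof}
By \eqref{eq:hopf}, it suffices to show that $\hat F\equiv c(\psi)$ on $A_*^u\times A_*^s$. By \eqref{eq:ext}, it is enough that a single value of $\hat F$ be a constant function. This is trivial for $n=0$, so let $n\ge1$.

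\emph{Choice of $\psi$.} Take $\theta_3=0$, and let $s_5$ switch at time $\frac3{10}$ and $s_6$ at time $\frac3{10}+\frac1{12}$. Put $h_i=1/\nu_i$, so that $h_5,h_6\in(\frac16,\frac15)$. Then $a=s_5+2s_6$ changes at the consecutive times
\[
\tfrac3{10}+\bigl\{0,\ \tfrac1{12},\ h_5,\ \tfrac1{12}+h_6,\ 2h_5\bigr\}.
\]
These times lie in $(\frac14,\frac34)$ and are more than $\frac1{20}$ apart. They bound four closed intervals, which we call windows, and $a$ takes a different value inside each. All this remains true on an open set of $\psi$. Let $\Psi$ consist of the points of this open set for which $\Omega_\psi$ has full measure, and fix $\psi\in\Psi$. Since $\frac1{100}<h_4<\frac1{60}$, each window contains an interval of length $\frac1{100}$ on which $s_4=1$.

\emph{Orbits with trivial holonomy.} Consider an even step $m$ with $u_m\in(0,1)$ modulo $2$. The state $s_2$ switches from $0$ to $1$ at time $1-u_m$, counted from the start of the step. By \eqref{eq:w}, moving this switch within an interval where $s_4=0$ has no effect on $y$. Hence there is an interval $I_m\subset[\frac14,\frac34]$ of length $\frac1{100}$ on which $u\mapsto G_{u,R^m\psi}$ is constant. For odd $m$ every interval has this property, and we choose $I_m$ arbitrarily.

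Let $B$ be the set of $q\in A_*^u$ such that $u_m\in I_m+2\Z$ on $W^u_q$ for all even $m<0$. In Lemma \ref{lem:itin} we may prescribe either of two disjoint intervals at each odd $m<0$, so $B$ is uncountable. For $q\in B$, the holonomy $H^u$ along $W_q^u$ is the identity. Lemma \ref{lem:itin} also gives $p_0\in A_*^s$ with $u_m\in I_m+2\Z$ for all $m\ge0$, so that $H^s$ is the identity along $W^s_{p_0}$. By \eqref{eq:ext}, there is a single function $F_*$ with
\[
\hat F(q,p)=F_*\qquad\text{for all } q\in B,\ p\in A_*^s .
\]

\emph{Orbits with one active step.} Fix a window, and let $a$ be its value. By Lemma \ref{lem:itin}, choose $p\in A_*^s$ with two properties on $W_p^s$: we have $u_m\in I_m+2\Z$ for $m\ge1$, and $1-u_0$ stays in a subinterval of the window where $s_4=1$. For $q,q'\in B$, let $u,u'$ be the $u_0$-coordinates of $[q,p]$ and $[q',p]$. All steps $m\ge1$ cancel in the stable holonomy, which is therefore $G_{u',\psi}^{-1}G_{u,\psi}$. By \eqref{eq:ext}, this map preserves $F_*$.

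Let $X_t$ be the evolution of $y$ from time $0$ to time $t\le1$, with $s_2$ held at $0$. The evolutions $G_{u,\psi}$ and $G_{u',\psi}$ use different vector fields only between the two switching times. There one uses $V^a$ and the other uses $(1+\beta)V^a$. Moreover, $X_{t'}=\Phi_a^{t'-t}X_t$ for $t,t'$ in the window. Consequently, for every $t$ in the window,
\[
G_{u',\psi}^{-1}G_{u,\psi}=X_t^{-1}\,\Phi_a^{\beta(u-u')}\,X_t .
\]
So $E_t=F_*\circ X_t^{-1}$ is invariant under $\Phi_a^{\beta(u-u')}$. The set $B$ is uncountable, and $W_p^s$ is not horizontal by \eqref{eq:contract}. Hence $u-u'$ takes uncountably many values. The times $h$ with $E_t\circ\Phi_a^h=E_t$ form a closed subgroup of $\R$, which must then be all of $\R$.

Thus $E_t$ is invariant under the flow $\Phi_a$, and it follows that $E_t$ is independent of $t$ within the window. Consecutive windows share an endpoint. So one and the same function $E_t$ is invariant under all four flows. It is constant by Lemma \ref{lem:four}, and so is $F_*$.
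\end{proof}

\subsection{End of the proof}

Take $\psi$ such that $\Omega_\psi$ has full measure and $R^k\psi\in\Psi$ for infinitely many $k>0$. Almost every $\psi$ qualifies. Let $c\in\{0,1\}$, and suppose that
\[
D_c=\{b\in\Omega_\psi:F_{b,\psi}\not\equiv c\}
\]
has positive measure. By Fubini's theorem and the Lebesgue density theorem, $D_c$ fills more than $6/7$ of some vertical segment $I$ with $|I|\le1$. By Lemma \ref{lem:growth}(b), for every large $k$, the map $f^k$ sends a positive-measure subset of $D_c\cap I$ into $\bigcup_pW^s_p$.

Reduced to $[0,2)^2$, the curve $f^k(I)$ consists of finitely many segments with $|\delta_{-1}|\le|\delta_0|$. On each of them, the crossing point with $W^s_p$ is a Lipschitz function of $p$, by \eqref{eq:contract} and \eqref{eq:bilip}. So a null set of $p$ accounts only for a null subset of $I$. If $R^k\psi\in\Psi$, Lemma \ref{lem:gate} therefore gives $b\in D_c$ with $F_{f^kb,R^k\psi}\equiv c(R^k\psi)$. Then $F_{b,\psi}\equiv c(R^k\psi)$, and so $c(R^k\psi)\ne c$.

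This conclusion holds for all large $k$ with $R^k\psi\in\Psi$, and it cannot hold for both values of $c$. Hence $D_0$ or $D_1$ is null. So $F$ is almost everywhere a function of $\psi$ alone, and it is constant because $R$ is ergodic. The machine is thus ergodic, and the sampling property follows from Birkhoff's theorem. \qed

\section{Proof of Proposition \ref{prop:fail}: Confined Orbits}

(a) Consider the cycle of configurations
\[
(s^{(0)},\dots,s^{(5)})=(100,\ 110,\ 010,\ 011,\ 001,\ 101),
\]
extended with period $6$. The element $i=i(m)$ that switches on entering $s^{(m)}$ switches next on entering $s^{(m+3)}$. For an orbit that follows the cycle, the times $t_m$ spent in $s^{(m)}$ therefore satisfy
\begin{equation}\label{eq:rec}
v_i(s^{(m)})\,t_m+v_i(s^{(m+1)})\,t_{m+1}+v_i(s^{(m+2)})\,t_{m+2}=1 .
\end{equation}
Conversely, every positive solution $(t_m)_{m\in\Z}$ defines such an orbit. The pair $(t_0,t_1)$ gives affine coordinates on the face through which the orbit enters $s^{(0)}$.

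The affine map $(t_m,t_{m+1})\mapsto(t_{m+1},t_{m+2})$ has determinant
\[
\frac{v_{i(m)}(s^{(m)})}{v_{i(m)}(s^{(m+2)})}
=\frac{v_{i(m)}(s^{(m)})}{v_{i(m+3)}(s^{(m+3)})}\cdot\frac{P[s^{(m+2)}]}{P[s^{(m+3)}]},
\]
by \eqref{eq:flux}. Multiplying over a period, we see that the six-step map has determinant $1$ for all parameters.

For $P=P_0$ and $C_i\equiv1$, equation \eqref{eq:rec} reads $2t_m+3t_{m+1}+2t_{m+2}=1$. It has the solution $t_m\equiv1/7$, and its characteristic roots are $e^{\pm\mathrm i\phi}$ with $\cos\phi=-3/4$. The trace of the six-step map is $2\cos6\phi=-47/64$.

For nearby parameters the trace stays in $(-2,2)$. The six-step map is then affinely conjugate to a rotation about a fixed point near $(1/7,1/7)$. A sufficiently small ellipse around this point is invariant, and all $t_m$ are positive for the solutions that start inside it. Their orbits fill an open set and avoid $000$ and $111$.

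(b) Exchanging $\theta_i$ and $\theta_j$ is a symmetry of the equations. By uniqueness of solutions, the set $\{\theta_i=\theta_j\}$ is invariant in both directions of time. So the phases keep their cyclic order on $\T$, with any ties broken once and for all. The elements in state $1$ are those whose phases lie in the arc $[1,2)$, and they form an interval in this cyclic order. There are $N(N-1)+2$ such intervals, counting the empty set and the whole set. \qed

\section{Concluding Remarks}

Every positive distribution on $\{0,1\}^N$, $N\ge3$, is sampled exactly by an explicit chaotic Boltzmann machine with $N$ elements. An irrationality condition enters as it does for two elements. It now concerns only the three frequencies $\nu_4,\nu_5,\nu_6$, and it does not depend on the target.

Unlike in \cite{Suzuki2}, a null set of initial states must be excluded. For example, the solution $u_m\equiv0$ of \eqref{eq:u} gives orbits on which $s_1\ne s_2$ forever. Our proof also gives no rate of convergence, and it uses the exact form of $w_1$, $w_2$ and $w_3$.

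Finally, the island in Proposition \ref{prop:fail}(a) persists because an area-preserving linear map of the plane can be robustly elliptic. This mechanism has no direct counterpart for volume-preserving maps in higher dimensions. We do not know whether machines with $N\ge4$ elements are ergodic for typical parameters.

\end{document}
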